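\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\real}{\mathbb{R}} \newcommand{\cpx}{\mathbb{C}}
\newcommand{\zed}{\mathbb{Z}} \newcommand{\id}{\mathbf{1}}
\newcommand{\cb}{\mathfrak{B}} \newcommand{\cm}{\mathfrak{M}}
\newcommand{\cs}{\mathcal{S}} \newcommand{\ce}{\mathcal{E}}
\newcommand{\ch}{\mathcal{H}} \newcommand{\se}{\mathsf{e}}
\newcommand{\bv}{\mathbf{v}} \newcommand{\bw}{\mathbf{w}}
\newcommand{\ve}{\varepsilon} \newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\sg}{\operatorname{sg}}
\newcommand{\la}{\langle} \newcommand{\ra}{\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{definition}{Definition}

\begin{document}

\title{Wild quiver varieties \\ as moduli spaces of quantum instantons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
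We attach to every wild graph a four dimensional quantum orbifold with an anti-self-dual Yang-Mills equation, and prove a complete ADHM theorem for it. For a bipartite graph, the irreducible framed instantons of finite charge are parameterized by the regular parts of Nakajima's quiver varieties, with undeformed equations. A second version of the orbifold exists for every wild graph, and its moduli spaces are explicit open subsets of the smooth quiver varieties which contain the regular parts. This extends the orbifold case of the Kronheimer-Nakajima theorem from affine Dynkin diagrams to arbitrary graphs.
\end{abstract}

\section*{Introduction}

The theorem of M. Atiyah, V. Drinfeld, N. Hitchin and Yu. Manin \cite{ADHM} reduces the anti-self-dual Yang-Mills (ASDYM) equation on $\real^4$ to quadratic equations for finitely many matrices. P. Kronheimer and H. Nakajima \cite{KN} extended it to the resolutions of the orbifolds $\real^4/\Gamma$, where $\Gamma$ is a finite subgroup of $SU(2)$. On the orbifold and on its resolution alike, the matrices are attached to the edges of the McKay graph of $\Gamma$, an affine Dynkin diagram.

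Nakajima then observed that the same matrix equations make sense for any graph. The resulting {\em quiver varieties} became a basic tool of geometric representation theory \cite{N1,N2}. Gauge theory was lost in this step. A connected graph which is neither of finite nor of affine type is called {\em wild}, and such a graph does not come from a subgroup of $SU(2)$. Its quiver varieties have the shape of instanton moduli spaces, with no space-time for the instantons to live on.

Noncommutative geometry supplies new space-times. The instantons of N. Nekrasov and A. Schwarz \cite{NS}, and their equivariant versions \cite{L,BGK}, give further quiver varieties, but still of affine type. Quantum groups reach all graphs. P. Etingof and V. Ostrik \cite{EO} showed that every graph is the McKay graph of a ``subgroup'' of quantum $SL(2)$, that is, of a module category. A. Malkin, V. Ostrik and M. Vybornov \cite{MOV} obtained all preprojective algebras in this way, and K. De Commer and M. Yamashita \cite{DY1,DY2} constructed the corresponding quantum homogeneous spaces. There is also a homological realization of quiver varieties in \cite{FKS}. These works do not involve connections or curvature.

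The proposal to relate quantum subgroups to quiver varieties through instantons is due to I. Frenkel and M. Jardim \cite[Section 4.2]{FJ}. They built a quantum space-time from $SU_q(2)$ and a degree operator, proposed an ADHM construction on it from classical data, and conjectured that the construction is complete. Other solutions of $q$-deformed ASDYM equations appear in \cite{Z,F}. In the latter paper the parameters do not commute, and the differential calculus is not compatible with the involution.

In this paper we show that {\em wild quiver varieties are moduli spaces of quantum instantons}. Let $q+q^{-1}>2$ be the spectral radius of the graph. We extend its quantum homogeneous space by a degree operator, in one of two ways, and obtain a quantum analogue of $\real^4/\Gamma$ on which unitary connections and the ASDYM equation make sense. The first extension requires a bipartite graph. Its irreducible framed instantons of finite charge are in bijection with the points of the regular quiver varieties $\cm_0^{\rm reg}(\bv,\bw)$. The second extension exists for every wild graph. As in the Nekrasov-Schwarz theory, its moduli spaces lie in the smooth quiver varieties $\cm(\bv,\bw)$: they are the open subsets where the ADHM matrices have no common kernel. The precise statement is Theorem \ref{main}. It includes completeness, so that every such instanton comes from ADHM data. Our space-time is not identical to that of \cite{FJ}, and no result of that paper is used, but the idea of the degree operator comes from there.

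Our differential calculus is a braided product of two calculi of Pusz-Woronowicz and Wess-Zumino type \cite{PW,WZ}; see \cite{BM} for a related construction on the quantum plane. The proof of completeness follows the reciprocity method of W. Nahm and of E. Corrigan and P. Goddard \cite{CG}, see also \cite{DK,KN}. The main analytic difficulty is that the gauge potential enters the covariant derivative at top order, so that the usual elliptic theory is not available. We replace it by one sharp estimate, Proposition \ref{green}, which is a consequence of the ASDYM equation itself.

\tableofcontents

%---------------------------------------------------------------

\section{Quantum orbifolds from graphs}

\subsection{Graphs and matrices}

Let $Q$ be a finite connected graph with vertex set $I$; loops and multiple edges are allowed. Each edge gives two opposite arrows $h$ and $\bar h$, with origin $o(h)$ and target $t(h)$. Choose signs $\sg(h)=-\sg(\bar h)$. By the Perron-Frobenius theorem there are $\pi_x>0$, $x\in I$, with
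$$ \sum_{o(h)=x}\pi_{t(h)}=\delta\,\pi_x , $$
where $\delta$ is the spectral radius of $Q$. We assume that $Q$ is wild, which means $\delta>2$, and write $\delta=q+q^{-1}$ with $0<q<1$.

The letters $U,V,W,N$ denote finite dimensional $I$-graded Hermitian spaces. Graded linear maps between them are called {\em constants}, and we put $\Tr y=\sum_x\pi_x\operatorname{tr}y_x$. Define a functor $F$ by
$$ (FU)_x=\bigoplus_{o(h)=x}U_{t(h)} . $$
Let $c=c_U:U\to F^2U$ send $U_x$ to the summands indexed by $(h,\bar h)$, with coefficients $\sg(h)(\pi_{t(h)}/\pi_x)^{1/2}$. Then
\begin{equation}\label{zigzag}
c^*c=\delta,\qquad F(c_U^*)\,c_{FU}=-1 .
\end{equation}
The operator $T=1-q\,cc^*$ equals $-q^2$ on the image of $c$ and $1$ on its orthogonal complement; it plays the role of the $R$-matrix. For the McKay graph of $\Gamma$ one would have $q=1$, the spaces $U$ would be the representations of $\Gamma$, and $F$ would be the tensor product with $\cpx^2$.

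Let $\mathfrak A$ be an algebra containing $R=\bigoplus_x\cpx\se_x$, where the $\se_x$ are orthogonal projections with sum $1$. A {\em matrix} $f:U\to U'$ over $\mathfrak A$ is an element of $\bigoplus_{x,x'}{\rm Hom}(U_x,U'_{x'})\otimes\se_{x'}\mathfrak A\se_x$. A family $u_h\in\se_{o(h)}\mathfrak A\se_{t(h)}$ defines for every $U$ a matrix $u=u_U:U\to FU$, and $uy=F(y)u$ for all constants $y$. We omit the subscripts when they are determined by the product; thus $uv$ means $u_{FU}v_U$.

\subsection{The quantum homogeneous space}

Let $\cb$ be the $*$-algebra generated by $R$ and two families $u_h,v_h$, subject to the relations
\begin{equation}\label{link}
(u,v):U\oplus U\to FU\ \hbox{ is unitary},\qquad c=q^{-1/2}uv-q^{1/2}vu .
\end{equation}
These imply $c^*u=q^{-1/2}v^*$ and $c^*v=-q^{1/2}u^*$. The algebra $\cb$ is the analogue of the crossed product of the functions on $S^3$ by $\Gamma$. It is the linking algebra of the weighted graph $Q$, and we quote its structure from \cite[Section 5]{DY1} and \cite[Section 5]{DY2}.

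\begin{theorem}[De Commer, Yamashita]
The quantum group $SU_q(2)$ acts on $\cb$, with $(u,v)$ transforming by the fundamental representation. The isotypic components $\cb_n$ of spin $n/2$ are finite dimensional, $\cb_0=R\simeq\cpx^I$, and $\cb_1$ is spanned by the $u_h,v_h$. The projection $\mathsf E:\cb\to R$ is positive and faithful.
\end{theorem}

Infinitesimally, the action is given by an automorphism $L$ and two operators $X,Y$ which kill $R$ and obey the rule $D(bb')=D(b)L(b')+bD(b')$:
$$ Lu=q^{-1}u,\quad Lv=qv,\qquad Xu=v,\quad Xv=0,\qquad Yu=0,\quad Yv=u . $$
We say that $b$ has weight $l$ if $Lb=q^lb$. One has $LX=q^2XL$, $LY=q^{-2}YL$ and $XY-q^{-2}YX=(L^2-1)/(q^2-1)$. Let $C$ act on $\cb_n$ by $q^{n+1}+q^{-n-1}$, and put $\nu=(q-q^{-1})^{-2}$. Induction on the weight gives
\begin{equation}\label{casimir}
YX=\nu\,(qCL-q^2L^2-1).
\end{equation}
Let $\varphi$ be the composition of $\mathsf E$ with $\se_x\mapsto\pi_x$, and give $\cb$ the inner product $\varphi(b^*b')$.

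\begin{lemma}\label{haar}
\begin{enumerate}
\item $\varphi(bb')=\varphi(b'L(b))$.
\item $X(b^*)=-L((Yb)^*)$ and $Y(b^*)=-L((Xb)^*)$. The operator $L$ is self-adjoint, and $Y$ is the adjoint of $X$.
\item There is $K$ such that left and right multiplication by any $b\in\cb_n$ have norm at most $K^{n+1}\|b\|$.
\end{enumerate}
\end{lemma}

\begin{proof}
It suffices to prove (1) when $b$ is a generator, and then only $b'\in\cb_1$ of the opposite weight contributes. The projection $\mathsf E$ kills $X(uv^*)=q^{-1}vv^*-quu^*$, and $uu^*+vv^*=1$. So $\mathsf E(uu^*)=q^{-1}/\delta$ and $\mathsf E(vv^*)=q/\delta$. Since $v_{\bar h}=\sg(h)(q\pi_{t(h)}/\pi_{o(h)})^{1/2}u_h^*$, both $q\varphi(u_hu_{h'}^*)$ and $\varphi(u_{h'}^*u_h)$ equal $\pi_{o(h)}/\delta$ for $h=h'$, and vanish otherwise. This proves (1).

The two sides of each formula in (2) obey the same Leibniz rule and agree on generators. Adjointness follows from $\varphi(Y(b^*b'))=0$ and $L(b)^*=L^{-1}(b^*)$.

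For (3), we may assume that $b$ is a unit vector of pure weight. It belongs to an orthonormal weight basis $(b_l)$ of an irreducible submodule. By (2), $X$ kills $\sum_lq^{-l}b_l^*b_l$. This element has weight zero, so it lies in $R$, and $\varphi$ takes the value $\sum_lq^{-l}$ on it. This bounds each $b_l$ exponentially in $n$, in any $*$-representation or $*$-antirepresentation. By (1), sending $b$ to right multiplication by $L^{1/2}b$ is a $*$-antirepresentation.
\end{proof}

\subsection{The quantum orbifold}

We treat two cases at the same time:
$$ \hbox{(I)}\ \ s=\tfrac12 \hbox{ and $Q$ is bipartite};\qquad \hbox{(II)}\ \ s=1 \hbox{ and $Q$ is arbitrary}. $$
Set
$$ \kappa=q^{1-2s},\qquad\mu=q^{s+1/2},\qquad\lambda=\kappa\mu,\qquad\hbox{so that }\lambda\mu=q^2 . $$
Thus $\kappa=1$ in case (I), and $\kappa=q^{-1}>1$ in case (II).

We adjoin to $\cb$ a degree operator $\rho=\sum_{k\in s\zed}q^k\id_k$, which represents the distance to the origin. Here the $\id_k$ are orthogonal projections, called {\em shells}, and
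$$ \rho\,b=L^s(b)\,\rho,\qquad\hbox{that is,}\qquad \id_{k+sl}\,b=b\,\id_k\ \hbox{ for $b$ of weight $l$}. $$
In case (I) we call the two classes of vertices even and odd, and put $\se_x\id_k=0$ unless $2k$ has the parity of $x$. In both cases the $k$ with $\se_x\id_k\ne0$ form a single coset of $\zed$.

For $m\in\real$, let $\cs^m$ be the space of formal series $f=\sum f_{kn}\id_k$, with $f_{kn}\in\cb_n$, such that
$$ \sup_{k,n}\,K^nq^{-mk}\|f_{kn}\|<\infty\qquad\hbox{for every }K . $$
(In case (I), $f_{kn}\se_x=0$ whenever $\se_x\id_k=0$.) These are the smooth functions which are $O(\rho^m)$ together with all their angular derivatives. Moving $\rho^m$ past an element of $\cb_n$ costs a factor exponential in $n$. So Lemma \ref{haar} shows that $\cs^m$ is closed under $*$ and that $\cs^m\cs^{m'}\subset\cs^{m+m'}$.

\begin{definition}
The quantum orbifold of $Q$ is the $*$-algebra $\cs=\sum_m\cs^m$. The elements of the ideal $\bigcap_m\cs^m$ are called test functions.
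\end{definition}

We extend $L,X,Y$ to $\cs$ so that they commute with left multiplication by functions of $\rho$. Let $\tau$ be the automorphism which fixes $\cb$ and sends $g(\rho)$ to $g(q\rho)$, and put $\theta=\tau^{1-2s}$.

The Cartesian coordinates are $z=\rho u$ and $w=\rho v$. From (\ref{link}) we get
\begin{equation}\label{coords}
\begin{gathered}
c^*z=\mu^{-1}w^*,\qquad c^*w=-\mu z^*,\qquad c=(\mu^{-1}zw-\mu wz)\rho^{-2},\\
z^*z=q^{-2s}\rho^2,\qquad w^*w=q^{2s}\rho^2,\qquad z^*w=0,\\
Tzz=zz,\qquad Tww=ww,\qquad Tzw=\mu^2wz .
\end{gathered}
\end{equation}
In particular $c^*zz=0$, which is the preprojective relation of $Q$. A matrix is {\em polynomial} if its entries lie in the algebra generated by $R$ and the $z_h,w_h$.

Put $\omega(f)=\sum\varphi(f_{kn})$; for a square matrix, sum also over the diagonal. By Lemma \ref{haar}, $\omega(fg)=\omega(gL(f))$. We use two inner products on matrices:
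$$ \la e,e'\ra=\omega(e^*e'\rho^4),\qquad [e,e']=\omega(e^*e'\rho^2). $$
The first one defines $L^2$ and the norm $\|e\|$. Right multiplication has the adjoints
\begin{equation}\label{right}
\la ef,e'\ra=\la e,e'L^{1+4s}(f^*)\ra,\qquad [ef,e']=[e,e'L^{1+2s}(f^*)] .
\end{equation}
Left multiplication is a $*$-representation of $\cs^0$ by bounded operators on $L^2$. The next lemma depends on the fact that $\rho$ is not central.

\begin{lemma}\label{inverse}
Let $M$ be a square matrix over $\cs^0$ which is positive and invertible on $L^2$. Suppose that $M$ has finitely many weight components, and that those of nonzero weight tend to zero in operator norm on the shells $k\to\pm\infty$. Then $M$ is invertible over $\cs^0$.
\end{lemma}

\begin{proof}
Fix $l\in\zed$ and $t\ge0$. Write $\rho^{l/s}=g(\rho)g_1(\rho)$, where $g$ is continuous, agrees with $\rho^{l/s}$ on $[r^{-1},r]$, and is constant on each side of this interval. Then $g_1Mg_1^{-1}\to M$ in operator norm as $r\to\infty$, and $g$ is bounded with bounded inverse. Hence $L^l(M+t)=gg_1(M+t)g_1^{-1}g^{-1}$ is invertible on $L^2$.

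Let $\mathfrak A_n$ be the Banach algebra obtained by completing $\cs^0$ in the sum of the operator norms of the $L^lDf$, where $D$ is a word in $X,Y$ of length at most $n-|l|$. The set of $t\ge0$ for which $M+t$ is invertible over $\mathfrak A_n$ is open and contains all large $t$. On this set, the Leibniz rule bounds the norm of the inverse in terms of $M$ and the operator norms of $(L^l(M+t))^{-1}$, $|l|\le n$. The bound is locally uniform on $[0,\infty)$, so the set is also closed, and it contains $0$. By (\ref{casimir}), an element of all the $\mathfrak A_n$ lies in $\cs^0$.
\end{proof}

%---------------------------------------------------------------

\section{Differential forms on quantum orbifolds}

\subsection{One-forms and two-forms}

Consider the automorphisms and operators
$$ \begin{gathered}
\sigma_1=\tau^{-1}L,\qquad\sigma_2=\tau^{2s}L,\qquad\sigma_3=\tau^{-2s}L,\qquad\sigma_4=\tau L,\\
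d_1=\frac{\sigma_1-1}{q^{-2}-1},\qquad d_2=X,\qquad d_3=Y,\qquad d_4=\frac{\sigma_4-1}{q^2-1}.
\end{gathered} $$
They satisfy $d_r(fg)=d_r(f)\sigma_r(g)+fd_r(g)$. Let $\Omega^1$ be the free left $\cs$-module on $\eta_1,\dots,\eta_4$, with $\eta_rf=\sigma_r(f)\eta_r$. Then $df=\sum d_r(f)\eta_r$ is a derivation. We define an involution by $\eta_1^*=q^{-2}\eta_4$ and $\eta_2^*=-\eta_3$. Lemma \ref{haar} gives $(df)^*=d(f^*)$.

In Cartesian coordinates, $dz=z\eta_1+w\eta_2$ and $dw=z\eta_3+w\eta_4$. The matrix $(z,w)$ is invertible. So for $f:U\to U'$ there are unique matrices $\partial_af:FU\to U'$ and $\Phi_a(f):FU\to FU'$, $a\in\{z,w\}$, with
$$ df=\partial_zf\,dz+\partial_wf\,dw,\qquad dz\,f=\Phi_z(f)\,dz,\qquad dw\,f=\Phi_w(f)\,dw . $$
Explicitly, $\Phi_z(f)z=z\sigma_1(f)$, $\Phi_z(f)w=w\sigma_2(f)$ and $\Phi_w=\Phi_z\theta=\theta\Phi_z$. The $\Phi_a$ are multiplicative, and agree with $F$ on constants. Also $\partial_a\theta=\kappa\theta\partial_a$. Multiplying on the right by $z$ and $w$ and using (\ref{coords}), one finds
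\begin{equation}\label{phi}
\begin{aligned}
\Phi_z(z)&=q^{-2}Tz,&\qquad\Phi_z(w)&=\mu^2T^{-1}w,\\
\Phi_w(z)&=\mu^{-2}Tz,&\qquad\Phi_w(w)&=q^2T^{-1}w .
\end{aligned}
\end{equation}

We define $\Omega^2$ as the quotient of $\Omega^1\otimes_\cs\Omega^1$ by the left submodule generated by the entries of the relations
\begin{equation}\label{two}
\begin{gathered}
dz\,dz=-q^{-2}T\,dz\,dz,\qquad dw\,dw=-q^{-2}T\,dw\,dw,\\
dw\,dz=-\mu^{-2}T\,dz\,dw .
\end{gathered}
\end{equation}
The first two say that $dz\,dz$ and $dw\,dw$ factor through $c$. Let $\Omega^{2,+}$ be the left submodule generated by the entries of $c^*dz\,dz$, $c^*dz\,dw$ and $c^*dw\,dw$. Let $\Omega^{2,-}$ be generated by those of $(T+q^2)dz\,dw$. Then $\Omega^2=\Omega^{2,+}\oplus\Omega^{2,-}$, and both summands are free of rank three. For $q=1$ these are the usual self-dual and anti-self-dual forms.

\begin{proposition}\label{calculus}
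The operators $\Phi_a\Phi_{a'}(f)$ commute with $T$. Consequently $\Omega^2$ and $\Omega^{2,\pm}$ are bimodules. The formula $d(f\,dz+g\,dw)=df\,dz+dg\,dw$ obeys the graded Leibniz rule, $d^2=0$, and
\begin{equation}\label{cross}
\partial_z(\Phi_wf)\,c=-\kappa\,\Phi_w(\partial_zf)\,c .
\end{equation}
\end{proposition}

\begin{proof}
In the frame $zz,zw,wz,ww$ the matrix $\Phi_z^2(f)$ is diagonal, with the same entry $\sigma_1\sigma_2(f)$ on $zw$ and on $wz$. The operator $T$ fixes $zz,ww$ and acts on $zw,wz$ by a scalar matrix. So the two commute. Since $\Phi_w=\Phi_z\theta$, the first two claims follow.

It remains to prove that $d(\Phi_af)\,da=-da\,df$ for $a=z,w$, and that $d^2f=0$. These identities hold for constants, and for $f=z,w$ by (\ref{phi}) and (\ref{two}). They are inherited by products, so they hold for polynomials. For $f=b\,g(\rho)$ with $b$ a word in the generators, each identity has the form $\sum_l\xi_l\,g(q^l\rho)=0$, a finite sum with $\xi_l$ independent of $g$. The element $b\rho^n$ is a polynomial for infinitely many $n$, so all $\xi_l$ vanish. The general case follows by summation. Finally, the $dz\,dw$ component of $d(\Phi_wf)\,dw=-dw\,df$ is $\partial_z(\Phi_wf)=\mu^{-2}\Phi_w(\partial_zf)T$, which gives (\ref{cross}).
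\end{proof}

\subsection{Connection and curvature}

Let $p:N\to N$ be a self-adjoint projection over $\cs^0$. It defines a projective right module $E$, and we write $E(U)$ for the space of {\em sections} $e=pe:U\to N$. A {\em unitary connection} is an operator
$$ \nabla e=p\,de+Ae,\qquad A=pAp=-A^*=\textstyle\sum A_r\eta_r , $$
where the $A_r$ are matrices over $\cs^0$. It is {\em anti-self-dual} if its curvature $\nabla^2$ takes values in $\Omega^{2,-}$. We write
$$ \nabla e=\textstyle\sum D_r(e)\eta_r=\nabla_ze\,dz+\nabla_we\,dw . $$
Thus $\nabla_a:E(U)\to E(FU)$, and $\nabla_a(ef)=\nabla_ae\,\Phi_a(f)+e\,\partial_af$. We call the elements $\psi\in E(FU)$ {\em spinors}, with components $\psi_1=\psi z$ and $\psi_2=\psi w$. The pair $(\nabla_z,\nabla_w)$ is the Dirac operator. Since $\psi=(\psi_1u^*+\psi_2v^*)\rho^{-1}$, formula (\ref{right}) gives
\begin{equation}\label{polar}
\la\psi,\psi'\ra=\mu^{-2}[\psi_1,\psi_1']+\mu^2[\psi_2,\psi_2'] .
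\end{equation}
Put $S=1+(q^{-2}-1)D_1$ and $S'=1+(q^2-1)D_4$. Then $S(ef)=S(e)\sigma_1(f)$ and $S'(ef)=S'(e)\sigma_4(f)$. For test sections,
\begin{equation}\label{unitary}
[Se,e']=q^2[e,S'e'],\qquad[D_2e,e']=q^{-4s}[e,D_3e'] .
\end{equation}
Indeed, for $p\,d$ this follows from Lemma \ref{haar}. For the terms containing $A$ it says $A_4=-q^{-2}\sigma_4(A_1^*)$ and $A_3=\sigma_3(A_2^*)$, which is the condition $A^*=-A$.

\begin{proposition}\label{dirac}
The formal adjoints of $\nabla_z$ and $\nabla_w$ on $L^2$ are
\begin{align*}
\nabla_z^*\psi&=\kappa\lambda\,(\nabla_w\psi)c=\kappa\big(D_3\psi_2-(1+q^2D_4)\psi_1\big)\rho^{-2},\\
\nabla_w^*\psi&=-(\kappa\lambda)^{-1}(\nabla_z\psi)c=\kappa^{-1}\big(D_2\psi_1-(1+q^{-2}D_1)\psi_2\big)\rho^{-2}.
\end{align*}
Put $\nu_z=(q\kappa)^{-1}$ and $\nu_w=q\kappa$. The connection is anti-self-dual if and only if
\begin{equation}\label{asd}
\nabla_w^*\nabla_z=\nabla_z^*\nabla_w=0,\qquad\nu_z\nabla_z^*\nabla_z=\nu_w\nabla_w^*\nabla_w .
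\end{equation}
\end{proposition}

\begin{proof}
The right-hand expressions are the adjoints by (\ref{polar}) and (\ref{unitary}). By (\ref{coords}),
$$ (\nabla_w\psi)c=\big(\mu^{-1}D_3(\psi)w-\mu D_4(\psi)z\big)\rho^{-2} . $$
The Leibniz rule gives $D_3(\psi)w=\kappa^{-1}(D_3\psi_2-\psi_1)$ and $D_4(\psi)z=D_4\psi_1$, and the first line follows. The second follows in the same way from $D_1(\psi)w=D_1\psi_2$ and $D_2(\psi)z=\kappa(D_2\psi_1-\psi_2)$. By (\ref{two}), the self-dual part of $\nabla^2e$ vanishes exactly when
$$ (\nabla_z\nabla_ze)c=(\nabla_w\nabla_we)c=(\nabla_z\nabla_we+\kappa\nabla_w\nabla_ze)c=0 . $$
These are the equations (\ref{asd}).
\end{proof}

We denote the common value in (\ref{asd}) by $\Delta$, so that $\Delta e=\kappa^{1/2}(\nabla_w\nabla_ze)c$. Sections killed by $\Delta$ are {\em harmonic}, and spinors killed by both $\nabla_a^*$ are {\em zero modes}. By Proposition \ref{calculus}, $\Phi_a\Phi_{a'}(f)c$ factors through $c$. Hence a zero mode $\psi$ satisfies
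\begin{equation}\label{product}
\nabla_a\big(\psi\,\Phi_{a'}(f)\big)c=\psi\,\partial_a(\Phi_{a'}f)\,c .
\end{equation}

%---------------------------------------------------------------

\section{Construction of quantum instantons}

\subsection{Quiver varieties and the ADHM data}

Let $V,W$ have dimension vectors $\bv,\bw$. An {\em ADHM datum} consists of linear maps $B_h:V_{o(h)}\to V_{t(h)}$ and constants $i:W\to V$, $j:V\to W$, such that at every vertex $x$
\begin{gather}
\sum_{t(h)=x}\sg(h)B_hB_{\bar h}+i_xj_x=0,\label{adhm1}\\
\sum_{t(h)=x}B_hB_h^*+i_xi_x^*=\kappa\Big(\sum_{o(h)=x}B_h^*B_h+j_x^*j_x\Big).\label{adhm2}
\end{gather}
A triple $(B,i,j)$ is {\em stable} if the image of $i$ generates $V$ under the $B_h$. It is {\em regular} if the images of $i$ and $j^*$ generate $V$ under the $B_h$ and $B_h^*$; equivalently, its stabilizer in the graded unitary group $U(V)$ is trivial.

For $\kappa=1$, the quotient of the set of regular ADHM data by $U(V)$ is Nakajima's variety $\cm_0^{\rm reg}(\bv,\bw)$. The smooth quiver variety $\cm(\bv,\bw)$ is the quotient of the set of stable solutions of (\ref{adhm1}) by $GL(V)$, see \cite{N1,N2}. Let
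$$ \cm^\circ(\bv,\bw)\subset\cm(\bv,\bw) $$
be the Zariski open subset where the $B_h$ and $j$ have no common kernel in $V$. By the first assertion below, it contains $\cm_0^{\rm reg}(\bv,\bw)$.

\begin{proposition}\label{kn}
For $\kappa\ge1$, a regular ADHM datum is stable, and its maps $B_h,j$ have no common kernel. For $\kappa>1$, the resulting map from regular ADHM data modulo $U(V)$ to $\cm^\circ(\bv,\bw)$ is bijective.
\end{proposition}

\begin{proof}
Sums over $h$ are understood in this proof. Let $P$ be the projection onto the orthogonal complement of the subspace generated by $i$. Then $PB=PBP$ and $Pi=0$. The ordinary trace of (\ref{adhm2}) against $P$ gives, in Hilbert-Schmidt norms,
$$ |PBP|^2=\kappa(|BP|^2+|jP|^2). $$
So $P$ commutes with $B$ and $jP=0$, and regularity forces $P=0$. By (\ref{adhm2}), a vector killed by $B$ and $j$ is killed by $B^*$ and $i^*$, and it vanishes for the same reason.

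Let $\kappa>1$. The triple $(g^{-1}Bg,g^{-1}i,jg)$ satisfies (\ref{adhm2}) exactly when $K=gg^*$ solves the case $t=0$ of
\begin{equation}\label{metric}
\kappa K(B^*K^{-1}B+j^*j+t)K=BKB^*+ii^*+t .
\end{equation}

For injectivity, let $(B,i,j)$ be a regular datum and $K$ a solution for $t=0$. Suppose that the largest eigenvalue $r$ of $K$ exceeds $1$, and let $\xi$ be an eigenvector for it. Then
\begin{align*}
\kappa r^2\big(\la B\xi,K^{-1}B\xi\ra+|j\xi|^2\big)&\ge\kappa r\big(|B\xi|^2+|j\xi|^2\big)=r\big(|B^*\xi|^2+|i^*\xi|^2\big)\\
&\ge\la B^*\xi,KB^*\xi\ra+|i^*\xi|^2 .
\end{align*}
By (\ref{metric}), equality holds throughout. So the eigenspace is killed by $j,i^*$ and preserved by $B,B^*$, contrary to regularity. The reversed inequalities exclude a smallest eigenvalue below $1$. Thus $K=1$.

For surjectivity, take a point of $\cm^\circ(\bv,\bw)$ and let $t>0$. In terms of the geometric mean $\#$ of positive matrices, (\ref{metric}) says that $K$ is a fixed point of
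$$ K\mapsto(BKB^*+ii^*+t)\ \#\ \big(\kappa(B^*K^{-1}B+j^*j+t)\big)^{-1}. $$
The geometric mean is increasing in both arguments \cite[Chapter 4]{B}, so this map is increasing. Its value at a scalar $r$ is at least ${\rm const}\cdot\sqrt r$ for small $r$, and at most ${\rm const}\cdot\sqrt r$ for large $r$. Iteration from a small scalar therefore converges to a fixed point $K_t$. It is enough to bound $K_t$ and $K_t^{-1}$ as $t\to0$.

Suppose that $\|K_t\|\to\infty$ and $K_t/\|K_t\|\to J$ along a sequence. Dividing (\ref{metric}) by $\|K_t\|$, we get $jJ=0$ and
$$ \kappa JB^*(J+r)^{-1}BJ\le BJB^*\qquad\hbox{for all }r>0 . $$
Let $r\to0$. Then $B$ preserves the image of $J$, and on it $B'=J^{-1/2}BJ^{1/2}$ satisfies $\kappa B'^*B'\le B'B'^*$. Taking the trace gives $B'=0$. So the image of $J$ is a common kernel of $B$ and $j$, a contradiction. If $\|K_t^{-1}\|\to\infty$, multiply (\ref{metric}) by $K_t^{-1}$ on both sides. The same limiting argument gives a nonzero subspace of $\ker i^*$ preserved by $B^*$, which contradicts stability.
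\end{proof}

\subsection{Instantons and their Green operators}

\begin{definition}
A quantum instanton with framing $W$ is a module $E$ with an anti-self-dual unitary connection and a constant isometry $\iota:W\to N$, such that $p-\iota\iota^*$ and the $A_r$ lie in $\cs^{-\ve}$ for some $0<\ve<1$.

A gauge equivalence $g:E\to E'$ is a unitary map between the spaces of $L^2$ sections which commutes with right multiplication by matrices over $\cs^0$, intertwines the closures of the $\nabla_a$, and satisfies $q^{-2k}\|g(p\iota\id_k)-p'\iota'\id_k\|\to0$ as $q^k\to\infty$. An instanton is irreducible if its only self-equivalence is the identity.

The charge of $E$ is the vector $\bv$ whose entry at $x$ is the dimension of the space of $L^2$ zero modes with source $F\cpx_x$, where $\cpx_x$ is the line in degree $x$.
\end{definition}

Here and below, differential equations for $L^2$ sections are understood weakly. The last condition on $g$ says that it preserves the framing in mean square over large shells. No smoothness is required of $g$, and nothing beyond boundedness is required of $p$ and $A$ at the origin. Irreducibility refers to the framed instanton; in the classical theory it holds automatically.

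Fix an instanton, and let $\ce(e,e')=\nu_a\la\nabla_ae,\nabla_ae'\ra$, which does not depend on $a$. By (\ref{polar}), there are positive constants $c_2,c_3$ with
\begin{equation}\label{energy}
\begin{aligned}
\ce(e,e')&=\nu q^{-1}[(S-1)e,(S-1)e']+c_2[D_2e,D_2e']\\
&=\nu q\,[(S'-1)e,(S'-1)e']+c_3[D_3e,D_3e'] .
\end{aligned}
\end{equation}
We say that $e$ lies on the shell $k$ if $e=e\id_k$. The operators $S,S',D_2,D_3$ move the shell $k$ to the shells $k+1$, $k-1$, $k-2s$, $k+2s$. So, writing $\ce(e)=\ce(e,e)$ and $[e]=[e,e]$, a section on one shell satisfies
\begin{equation}\label{diag}
q\,\ce(e)\ge\nu\,([Se]+[e]),\qquad q^{-1}\ce(e)\ge\nu\,([S'e]+[e]).
\end{equation}
Let $H_k$ be the completion of $E(U)\id_k$ with respect to $\ce$. It embeds in $L^2$, because $\nabla_z$ is closable.

We measure the growth of formal sums $e=\sum e_k$, with $e_k$ on the shell $k$, in three ways:
$$ \begin{array}{ll}
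e=O_1(m) & \hbox{if } e_k\in H_k\hbox{ has norm at most const}\cdot q^{(m+1)k},\\
e=O(m) & \hbox{if } e_k\in L^2\hbox{ has norm at most const}\cdot q^{(m+2)k},\\
e=O_{-1}(m) & \hbox{if } e_k\in H_k'\hbox{ has norm at most const}\cdot q^{(m+3)k},
\end{array} $$
where $H_k'$ is the antidual. Each condition expresses growth like $\rho^m$, and each implies the next. A pair $m=(m_0,m_\infty)$ means that $m_0$ is used for $\rho\le1$ and $m_\infty$ for $\rho\ge1$; inequalities for pairs apply to both entries. The operators $\nabla_a$ map $O_1(m)$ to $O(m-1)$, and the $\nabla_a^*$ map $O(m)$ to $O_{-1}(m-1)$. Sections in $\cs^m$ are $O_1(m)$. By Lemma \ref{haar} and the Leibniz rule, right multiplication by $\cs^{m'}$ maps $O(m)$ to $O(m+m')$ and $O_1(m)$ to $O_1(m+m')$, with absolutely convergent sums. The Leibniz rule and Proposition \ref{dirac} extend by continuity to these sections. So does (\ref{product}), for polynomial $f$.

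\begin{proposition}\label{green}
For $e\in H_k$ and $e'\in H_l$, we have $\ce(e,e')=0$ unless $|k-l|\in\{0,1\}$, and
$$ |\ce(e,e')|\le\delta^{-1}\ce(e)^{1/2}\ce(e')^{1/2}\qquad\hbox{if }|k-l|=1 . $$
Consequently $\Delta:O_1(m)\to O_{-1}(m-2)$ is bijective for $-2<m<0$. Its inverse is given by blocks $H_l'\to H_k$ which do not depend on $m$ and have norm at most ${\rm const}\cdot q^{|k-l|}$.
\end{proposition}

\begin{proof}
The vanishing is clear from (\ref{energy}). For $l=k+1$, its two lines give
$$ \ce(e,e')=-\nu q^{-1}[Se,e']=-\nu q\,[e,S'e'] . $$
Therefore $\delta\,\ce(e,e')=-\nu([Se,e']+[e,S'e'])$. By the Cauchy-Schwarz inequality and (\ref{diag}),
$$ \delta^2|\ce(e,e')|^2\le\nu^2([Se]+[e])([e']+[S'e'])\le\ce(e)\,\ce(e'). $$
Identify $H_k'$ with $H_k$. Then $1-\Delta$ has nonzero blocks only for $|k-l|=1$, of norm at most $\delta^{-1}$. Its Neumann series is dominated, block by block, by that of the scalar matrix with entries $\delta^{-1}$ in the same places. Since $\delta=q+q^{-1}$, the scalar series has sum ${\rm const}\cdot q^{|k-l|}$. It converges on $O_1(m)$ when $|m+1|<1$.
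\end{proof}

In particular, $\ce$ is an equivalent inner product on the Hilbert sum $\ch=\bigoplus H_k$. By (\ref{asd}), the Dirac operator $(\nu_z^{1/2}\nabla_z,\nu_w^{1/2}\nabla_w)$ is an isometry from $\ch\oplus\ch$ into the $L^2$ spinors. So {\em the charge is finite exactly when the Dirac operator is Fredholm}, and then $-\bv$ is its index. If $\Pi$ is the orthogonal projection onto the zero modes, then
\begin{equation}\label{hodge}
\psi=\Pi\psi+\sum_a\nu_a\nabla_a\Delta^{-1}\nabla_a^*\psi .
\end{equation}

Assume that the charge is finite. The spaces of zero modes form a graded space $V$. There is a tautological zero mode $\Psi$ with source $FV$, such that each $L^2$ zero mode is $\Psi F(y)$ for a unique constant $y$. We choose the Hermitian structure on $V$ so that
\begin{equation}\label{gram}
\la\Psi F(y),\Psi F(y')\ra=\gamma\Tr(y^*y'),\qquad\gamma=\frac{q^3}{1-q^2}.
\end{equation}
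Spinors lying on finitely many shells are dense, so $\Psi$ is the projection of one of them. Then (\ref{hodge}) and Proposition \ref{green} give
\begin{equation}\label{decay}
\Psi=O(-1,-3).
\end{equation}
It follows, by summing over the shells, that (\ref{hodge}) holds for all $\psi=O(m-1)$ with $-2<m<0$. In particular, zero modes of this growth have the form $\Psi F(y)$.

We write $\Delta_0$ and $\ce_0$ for the Laplacian and the energy of the trivial connection $d$.

\begin{lemma}\label{flat}
For $-2<m<0$, the map $\Delta_0:\cs^m\to\cs^{m-2}$ is bijective, and every spinor $\psi$ over $\cs^{m-1}$ equals $\sum\nu_a\partial_a\Delta_0^{-1}\partial_a^*\psi$. A harmonic function which is $O(m_0,m_\infty)$, with $m_0>-2$ and $m_\infty<1$, is a constant.
\end{lemma}

\begin{proof}
Proposition \ref{dirac} and (\ref{casimir}) give
$$ \Delta_0f=\nu\,\big(L(C-q\tau-q^{-1}\tau^{-1})f\big)\rho^{-2}. $$
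Since $C\ge\delta>q^{m+1}+q^{-m-1}$, a Neumann series inverts this operator on $\cs^m$. The shells at each vertex form one coset of $\zed$, so the harmonic functions of spin $n/2$ are the $b\rho^n+b'\rho^{-n-2}$ with $b,b'\in\cb_n$. This proves the last claim.

Let $\psi$ be a zero mode of $d$. Since $Y(1+q^{-2}d_1)=d_1Y$, Proposition \ref{dirac} gives $YX\psi_1=d_1Y\psi_2=d_1(1+q^2d_4)\psi_1$, which says $\Delta_0\psi_1=0$. In the same way $\Delta_0\psi_2=0$. So $\cs^{m-1}$ contains no nonzero zero mode, and the formula for spinors follows from (\ref{asd}).
\end{proof}

\begin{proposition}\label{frame}
Every instanton has a unique harmonic section $\chi_W$ with source $W$ such that $\chi_W-p\iota=O_1(-1,-\ve)$. Every harmonic section $e=O_1(-1,0)$ equals $\chi_Wy$ for a unique constant $y$.
\end{proposition}

\begin{proof}
Let $e_0=p\iota\id_{\rho\ge1}$. Since $\nabla(p\iota)=(p\,dp+A)\iota$, we have $\Delta e_0=O(-3,-2-\ve)$. Put $\chi_W=e_0-\Delta^{-1}\Delta e_0$. Uniqueness follows from Proposition \ref{green}.

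For the second claim we compare $\nabla$ with $d$. For a section $e$ and any matrix $f$ with target $N$,
$$ \nabla e-de=(A-dp)e,\qquad\nabla(pf)-p\,df=(A+p\,dp)f . $$
The components of these differences have the form $A'\sigma_r(f)$ with $A'\in\cs^{-\ve}$. The operator $A'\rho^\ve$ is bounded, and $\rho^{-\ve}L(f)=L^{1-s\ve}(f)\rho^{-\ve}$. By (\ref{diag}) for the connection $d$, the energy $\ce_0(f)$ controls $[f]$ and $[Lf]$, hence also $[L^{1-s\ve}f]$. Thus
\begin{equation}\label{error}
[A'\sigma_r(f)]\le{\rm const}\cdot q^{-2\ve k}\,\ce_0(f)\qquad\hbox{for }f=f\id_k .
\end{equation}
So $\ce$ and $\ce_0$ are uniformly equivalent on sections of $E$ lying on a shell with $\rho\ge r$, for some $r$.

Now let $e=O_1(-1,0)$ be harmonic, and let $f$ lie on a large shell. Up to errors bounded by (\ref{error}), $\la\partial_zf,\partial_ze\ra$ equals $\la\partial_zf,\nabla_ze\ra=\la p\,\partial_zf,\nabla_ze\ra$, and this equals $\la\nabla_z(pf),\nabla_ze\ra=0$. Hence $e'=e\id_{\rho\ge r}$ satisfies $\Delta_0e'=O_{-1}(-3,-2-\ve)$ in the flat norms. By Lemma \ref{flat}, $e'-\Delta_0^{-1}\Delta_0e'$ is a constant $y'$. So $e-y'$ is $O_1(-\ve)$ near infinity. From $pe=e$ we get $y'=\iota y$ for a constant $y$. Then $e-\chi_Wy$ is harmonic and $O_1(-1,-\ve)$, so it vanishes.
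\end{proof}

\subsection{From ADHM data to instantons}

We absorb the weights into the data. Let $B:V\to FV$ have the components $\pi_{o(h)}^{-1/2}B_h$, and multiply $i_x,j_x$ by $\pi_x^{-1/2}$ without changing their names. For a constant $y:V\to FV$ put $\tilde y=c^*F(y)$. The signs in $c$ give
\begin{equation}\label{skew}
\Tr(\tilde yB)=-\Tr(\tilde By).
\end{equation}
The ADHM equations become $\tilde BB=ij$ and $\tilde B\tilde B^*+ii^*=\kappa(B^*B+j^*j)$.

Let $\tilde W=FV\oplus W$, with inclusions $\iota_V$ and $\iota_W$. Put $\alpha_0=z-B$ and $\beta_0=c^*z+\tilde B$, and consider
$$ V\stackrel{\alpha}{\longrightarrow}\tilde W\stackrel{\beta}{\longrightarrow}V,\qquad\alpha=\begin{pmatrix}\alpha_0\\ j\end{pmatrix},\qquad\beta=\begin{pmatrix}\beta_0& i\end{pmatrix}. $$
We have $c^*zB=\tilde Bz$ and $\tilde Bw=-\mu z^*B$. So (\ref{coords}) gives, for arbitrary $B,i,j$,
\begin{align*}
\alpha^*\alpha&=q^{-2s}\rho^2-z^*B-B^*z+B^*B+j^*j,\\
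\beta\beta^*&=q^{-1}\rho^2-z^*B-B^*z+\tilde B\tilde B^*+ii^*,
\end{align*}
and
\begin{equation}\label{monad}
\beta\alpha=ij-\tilde BB,\qquad\theta(\beta\beta^*)-\kappa\alpha^*\alpha=\tilde B\tilde B^*+ii^*-\kappa(B^*B+j^*j).
\end{equation}
Thus the ADHM equations say that the left-hand sides of (\ref{monad}) vanish. For the rest of this section, $(B,i,j)$ is a regular ADHM datum.

\begin{proposition}\label{iso}
The inverses $G=(\alpha^*\alpha)^{-1}$ and $G'=(\beta\beta^*)^{-1}$ exist over $\cs^0\cap\cs^{-2}$, and $G=\kappa\,\theta(G')$.
\end{proposition}

\begin{proof}
If a constant $y$ equals $\beta f$ with $f$ polynomial, then $\tilde BF(y)=\beta(\iota_VF(y)-fc^*z)$. Starting from $y=i$, stability gives a polynomial $f$ with $\beta f=1$. Since $\id_{\rho\le r}f^*$ is bounded, every test function $e$ satisfies
$$ \|e\|\le C_r\|\beta^*e\|+r^{-1}\|\rho e\| . $$
On the other hand $\beta_0^*=\mu^{-1}w+\tilde B^*$, so $\|\rho e\|\le{\rm const}\,(\|\beta^*e\|+\|e\|)$. Taking $r$ large, we see that $M=(1+\rho^2)^{-1/2}\beta\beta^*(1+\rho^2)^{-1/2}$ is bounded below. Lemma \ref{inverse} applies to $M$ and yields $G'$. The claim for $G$ follows from (\ref{monad}).
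\end{proof}

Let $E$ be the module defined by the projection
$$ P=1-\alpha G\alpha^*-\beta^*G'\beta , $$
with the connection $\nabla=P\,d$. At infinity the two subtracted terms tend to $uu^*$ and $vv^*$ on $FV$, and $P-\iota_W\iota_W^*\in\cs^0\cap\cs^{-1}$. So $\iota_W$ is a framing. Put
$$ \Psi=P\iota_V\Phi_z(G)\in\cs^0\cap\cs^{-3}. $$
We shall see in Proposition \ref{recip} that this is the tautological zero mode.

\begin{proposition}\label{construct}
$E$ is a quantum instanton, $\Psi$ is an $L^2$ zero mode, and
\begin{equation}\label{dP}
\nabla_zP=-\Psi\,\Phi_z(\alpha^*),\qquad\nabla_wP=-\lambda^{-1}\Psi\,\Phi_w(\beta).
\end{equation}
\end{proposition}

\begin{proof}
By (\ref{coords}),
$$ d\alpha=\iota_Vdz,\quad d\beta^*=\mu^{-1}\iota_Vdw,\quad d\alpha^*=-\mu^{-1}c^*dw\,\iota_V^*,\quad d\beta=c^*dz\,\iota_V^* . $$
Since $\Phi_w(G')=\kappa^{-1}\Phi_z(G)$, we get $P\,d\alpha\,G=\Psi\,dz$ and $P\,d\beta^*G'=\lambda^{-1}\Psi\,dw$. Then $P\,dP=-P\,d\alpha\,G\alpha^*-P\,d\beta^*G'\beta$ is the formula (\ref{dP}). The curvature is
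\begin{align*}
P\,dP\,dP\,P&=P(d\alpha\,G\,d\alpha^*+d\beta^*G'd\beta)P\\
&=\Psi F(c^*)\,(-\mu^{-1}dz\,dw+\lambda^{-1}dw\,dz)\,\iota_V^*P\\
&=-\mu^{-1}q^{-2}\,\Psi F(c^*)\,(T+q^2)\,dz\,dw\,\iota_V^*P ,
\end{align*}
which is anti-self-dual. By (\ref{phi}), $\partial_z(\Phi_z\alpha^*)=0$. Hence
$$ 0=(\nabla_z\nabla_zP)c=-(\nabla_z\Psi)\,\Phi_z^2(\alpha^*)\,c . $$
Multiply on the right by $c^*\Phi_z^2(\alpha G)c$. Since $cc^*$ commutes with $\Phi_z^2(\alpha G)$, we get $(\nabla_z\Psi)c=0$. The same argument with $\beta$ gives $(\nabla_w\Psi)c=0$.
\end{proof}

The first formula below is the quantum version of the classical expression for the Green function of an instanton \cite{CFTG}.

\begin{proposition}\label{modes}
For a test section $e$ of $E$ we have $\Delta^{-1}e=P\Delta_0^{-1}e$. Every $L^2$ zero mode of $E$ has the form $\Psi F(y)$, so $E$ has finite charge.
\end{proposition}

\begin{proof}
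For any matrix $f$ with target $\tilde W$, (\ref{dP}) gives
\begin{equation}\label{dPf}
\nabla_w(Pf)=P\,\partial_wf-\lambda^{-1}\Psi\,\Phi_w(\beta f).
\end{equation}
Differentiate again, using (\ref{product}) and (\ref{cross}):
$$ (\nabla_z\nabla_w(Pf))c=P(\partial_z\partial_wf)c-\Psi\,\Phi_z(\zeta)c,\qquad\zeta=\alpha^*\partial_wf-\mu^{-1}\theta\,\partial_z(\beta f). $$
Take $f=\Delta_0^{-1}e$, which lies in $\cs^m$ for all $-2<m<0$. Then $(\partial_z\partial_wf)c$ is a multiple of $e$, and is killed by $\alpha^*$ and $\beta$. It follows that $(\partial_z\zeta)c=0$. Using $\kappa(\partial_w\partial_z\,\cdot\,)c=-(\partial_z\partial_w\,\cdot\,)c$, we also get
\begin{align*}
(\partial_w\zeta)c&=\partial_w\alpha^*\,\Phi_w(\partial_wf)c+\mu^{-1}\theta\big(\partial_z(\beta\,\partial_wf)c\big)\\
&=(\partial_w\alpha^*+\mu^{-1}\partial_z\beta)\,\Phi_w(\partial_wf)c=0 .
\end{align*}
So $\zeta$ is a zero mode of $d$ in $\cs^{-3/2}$, and it vanishes by Lemma \ref{flat}. Hence $\Delta(Pf)=e$.

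By density, it suffices to prove the second claim for the projection $\psi$ of a test spinor. By (\ref{hodge}) and the first claim, $\psi\in\cs^m$ for all $-3<m<-1$. Both $P$ and $\beta$ kill $(\partial_w\psi)c$, so $(\partial_w\psi)c=\alpha g$ with $g=G\alpha^*(\partial_w\psi)c$. The spinor $\xi=\kappa^{1/2}\partial_z\Delta_0^{-1}g$ lies in the same spaces as $\psi$, and $(\partial_w\xi)c=g$. So $\psi-\alpha\xi\in\cs^{-3/2}$ is killed by $\partial_z^*$. By Lemma \ref{flat} it equals $\partial_wf$ with $f\in\cs^{-1/2}$.

Now $\partial_w(\beta f)=\beta(\psi-\alpha\xi)=0$. By the same lemma, $\beta f$ is a constant $y$. Then (\ref{dPf}) gives $\psi=\nabla_w(Pf)+\lambda^{-1}\Psi F(y)$. So $Pf$ is harmonic, and it vanishes by Proposition \ref{green}.
\end{proof}

%---------------------------------------------------------------

\section{Completeness and further perspectives}

\subsection{From instantons to ADHM data}

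Let $E$ be any instanton of finite charge, with tautological zero mode $\Psi$. Put
$$ \chi=q^{-1}\Delta^{-1}\Psi=O_1(-1),\qquad\Xi=(\chi,\chi_W)=O_1(-1,0), $$
where $\Psi$ is regarded as a section with source $FV$. Thus $\Xi$ has source $\tilde W=FV\oplus W$.

\begin{proposition}\label{nahm}
There is a unique triple $(B,i,j)$ on $(V,W)$ such that
\begin{equation}\label{dXi}
\nabla_z\Xi=-\Psi\,\Phi_z(\alpha^*),\qquad\nabla_w\Xi=-\lambda^{-1}\Psi\,\Phi_w(\beta).
\end{equation}
It is an ADHM datum, and $\Xi\alpha=0$, $\Xi\beta^*=0$, $\chi=\Psi\Phi_z(\alpha^*\alpha)$.
\end{proposition}

\begin{proof}
Uniqueness holds because $\Psi F(y)$ determines $y$. We construct the triple in three steps.

{\em The matrix $B$.} Consider the spinors $\psi^z=\Psi\Phi_z(z^*)$ and $\psi^w=\lambda^{-1}\Psi\Phi_w(c^*z)$, which are $O(-2)$ by (\ref{decay}). By (\ref{coords}) and (\ref{phi}),
$$ \Phi_z(z^*)=-\mu F(c^*)T^{-1}w,\qquad\Phi_w(c^*z)=\mu^{-2}F(c^*)Tz . $$
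So (\ref{product}) and (\ref{zigzag}) give $(\nabla_w\psi^z)c=-\mu q^{-2}\Psi$ and $(\nabla_z\psi^w)c=\mu^{-1}\Psi$, while $(\nabla_z\psi^z)c=(\nabla_w\psi^w)c=0$. By Proposition \ref{dirac},
\begin{equation}\label{source}
\nu_z\nabla_z^*\psi^z=\nu_w\nabla_w^*\psi^w=-q^{-1}\Psi,\qquad\nabla_w^*\psi^z=\nabla_z^*\psi^w=0 .
\end{equation}
Define constants $B$ and $\hat B$ by $\Pi\psi^z=\Psi F(B^*)$ and $\Pi\psi^w=-\lambda^{-1}\Psi F(\hat B)$. Then (\ref{hodge}) reads
\begin{equation}\label{dchi}
\nabla_z\chi=-\Psi\,\Phi_z(z^*-B^*),\qquad\nabla_w\chi=-\lambda^{-1}\Psi\,\Phi_w(c^*z+\hat B).
\end{equation}

We claim that $\hat B=\tilde B$. For a matrix $f:V\to V$ linear in $z,w$, put $\Theta(f)=\la\Psi,\Psi\Phi_z(f)\ra$. By (\ref{polar}) and (\ref{right}), $\overline{\Theta(f)}=\Theta(L^{2s-1}f^*)$. Let $y:V\to FV$ be a constant. Since $\Phi_w(c^*z)=\kappa\Phi_z(c^*z)$ and $c^*zy=\tilde yz$, the definitions and (\ref{gram}) give
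$$ \Theta(z^*y)=\gamma\Tr(B^*y),\qquad\kappa\,\Theta(\tilde yz)=-\gamma\Tr(\hat By). $$
As $L^{2s-1}z^*=\kappa^{-1}z^*$, we also have $\kappa\Theta(\tilde yz)=\overline{\Theta(z^*\tilde y^*)}=\gamma\Tr(\tilde yB)$. The claim now follows from (\ref{skew}).

{\em The matrices $i$ and $j$.} The product $\beta_0\alpha_0$ is a constant. By (\ref{dchi}),
$$ \nabla_w(\chi\alpha_0)=-\lambda^{-1}\Psi F(\beta_0\alpha_0),\qquad\nabla_z(\chi\beta_0^*)=-\Psi F(\alpha_0^*\beta_0^*) $$
are zero modes. So $\chi\alpha_0$ and $\chi\beta_0^*$ are harmonic, and they are $O_1(-1,0)$. Proposition \ref{frame} defines constants $i,j$ by
\begin{equation}\label{ij}
\chi\alpha_0=-\chi_Wj,\qquad\chi\beta_0^*=-\chi_Wi^* .
\end{equation}
This says $\Xi\alpha=\Xi\beta^*=0$. The spinors $\nabla_a\chi_W$ are zero modes and are $O(-2,-1-\ve)$. So there are constants $i_1,j_1$ with
$$ \nabla_z\chi_W=-\Psi F(j_1^*),\qquad\nabla_w\chi_W=-\lambda^{-1}\Psi F(i_1). $$
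We must show that $i_1=i$ and $j_1=j$.

Applying $\nabla_z$ to the first equation in (\ref{ij}) gives $\chi=\Psi\Phi_z(\alpha_0^*\alpha_0+j_1^*j)$. So $\chi=q^{-2s}\Psi\Phi_z(\rho^2)+O(-2)$ near infinity. By (\ref{ij}), $\chi z=-\iota j+O(-\ve)$ and $\chi w=-\mu\iota i^*+O(-\ve)$ there. Hence the components of $\Psi$ satisfy
\begin{equation}\label{asym}
\Psi_1\rho^2=-q^{2+2s}\iota j+O(-\ve),\qquad\Psi_2\rho^2=-\mu q^{-2s}\iota i^*+O(-\ve).
\end{equation}
Let $y:V\to W$ be a constant, $e=\chi_Wy$, and $g=\sum_{k\ge l}\id_k$. The spinors
$$ \nabla_a(eg)=\nabla_ae\,\Phi_a(g)+e\,\partial_ag $$
are orthogonal to $\Psi$: the sections $e\id_k$ have this property, and the sum over $k$ converges by (\ref{decay}). We have $d_2g=d_3g=0$, and
$$ d_1g=-\frac{1}{q^{-2}-1}\sum_{l\le k<l+1}\id_k,\qquad d_4g=-\frac1{1-q^2}\sum_{l-1\le k<l}\id_k . $$
Each of these sums contains one shell for each vertex. Let $l\to-\infty$, and use (\ref{polar}) and (\ref{asym}):
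\begin{align*}
\la\nabla_ze,\Psi\ra&=-\frac{\mu^{-2}q^{2+2s}}{q^{-2}-1}\Tr(y^*j)=-\gamma\Tr(y^*j),\\
\la\nabla_we,\Psi\ra&=-\frac{\mu^3q^{-2s}}{1-q^2}\Tr(y^*i^*)=-\lambda^{-1}\gamma\Tr(y^*i^*).
\end{align*}
By (\ref{gram}), the same formulas hold with $j_1$ and $i_1$. So $j_1=j$ and $i_1=i$, and (\ref{dXi}) is proved.

{\em The equations.} We differentiate $\Xi\alpha=0$ and $\Xi\beta^*=0$. The equation $\nabla_w(\Xi\alpha)=0$ gives $\Psi F(\beta\alpha)=0$, so $\beta\alpha=0$. The equations $\nabla_z(\Xi\alpha)=0$ and $\nabla_w(\Xi\beta^*)=0$ give
$$ \chi=\Psi\,\Phi_z(\alpha^*\alpha),\qquad\kappa\chi=\Psi\,\Phi_z(\theta(\beta\beta^*)). $$
By (\ref{monad}), $\theta(\beta\beta^*)-\kappa\alpha^*\alpha$ is a constant, so it vanishes too.
\end{proof}

A gauge equivalence commutes with $\Delta^{-1}$, preserves $\chi_W$ by Proposition \ref{frame}, and induces a unitary map between the spaces $V$. By the uniqueness in Proposition \ref{nahm}, this map is an equivalence of ADHM data.

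\subsection{Completeness}

\begin{proposition}\label{recip}
Let $E$ be the instanton of a regular ADHM datum. Then the datum of Proposition \ref{nahm} is unitarily equivalent to the original one. Under this equivalence $\Xi=P$, and $P\iota_V\Phi_z(G)$ is the tautological zero mode. The instanton $E$ is irreducible.
\end{proposition}

\begin{proof}
Mark with a prime the objects which Proposition \ref{nahm} attaches to $E$. By Proposition \ref{modes}, $\Psi=\Psi'F(y)$ for a surjective constant $y:V\to V'$. By (\ref{dP}), the section $P\iota_W$ is harmonic, so it equals $\chi_W$. The computation (\ref{source}) applies to any zero mode, and gives $\Delta(P\iota_V)=q^{-1}\Psi$. So $P\iota_V=\chi'F(y)$.

Comparing (\ref{dP}) with (\ref{dXi}), we see that $y$ intertwines each $B_h$ with $B_h'$ and each $B_h^*$ with $B_h'^*$, and that $yi=i'$ and $yj^*=j'^*$. Therefore
$$ 0=P\beta^*=\chi'\beta_0'^*y+\chi_Wi^*=\chi_W(i^*-i'^*y). $$
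So $y^*yi=i$. Since $y^*y$ commutes with the $B_h$, stability gives $y^*y=1$, and $y$ is unitary.

A self-equivalence of $E$ induces an automorphism of the datum, which is trivial by regularity. So it fixes $\Psi$, and hence $\Xi=P$. Being right linear, it is the identity.
\end{proof}

\begin{proposition}\label{complete}
Let $E$ be an instanton of finite charge. There are an instanton $E'$, obtained from a regular ADHM datum, and an isometric embedding $\Xi:E'\to E$ which preserves the connection and the framing, such that $2\,\Xi\Xi^*-1$ is a self-equivalence of $E$.
\end{proposition}

\begin{proof}
The datum of $E$ is the orthogonal sum of a regular datum, on the subspace generated by $i$ and $j^*$, and a datum with $i=j=0$. Replace $V$ by this subspace, and restrict $\Psi$ and $\Xi$ accordingly. The identities of Proposition \ref{nahm} remain true. Let $E'$ be the instanton of the regular datum, with projection $P$, and mark its other objects with a prime.

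From $\Xi\alpha=\Xi\beta^*=0$ we get $\Xi P=\Xi$, and $\Xi\Psi'=\chi\Phi_z(G)=\Psi$. A section $e$ of $E'$ is killed by $\alpha^*$ and $\beta$. So (\ref{dXi}) gives
$$ \nabla_a(\Xi e)=\Xi\,\partial_ae=\Xi\,\nabla_a'e . $$
By Proposition \ref{dirac}, left multiplication by $\Xi$ also intertwines the $\nabla_a^*$ and the Laplacians. If $e$ is a test section, then $\Delta'^{-1}e\in\cs^{-1/2}$ by Proposition \ref{modes}. So $\Xi\Delta'^{-1}e=O_1(-\frac32,-\frac12)$, and Proposition \ref{green} gives
\begin{equation}\label{inter}
\Xi\,\Delta'^{-1}e=\Delta^{-1}\Xi e .
\end{equation}

{\em The map $\Xi$ is an isometry.} We first show that
\begin{equation}\label{isom}
\la\Xi y,\Xi e\ra=\la Py,e\ra
\end{equation}
for all test sections $e$ of $E'$ and all constants $y$ with target $\tilde W$.

Suppose that $y$ has values in $FV$. By (\ref{hodge}) and (\ref{inter}), $\Pi\Xi\psi=\Xi\Pi'\psi$ for test spinors $\psi$. Both $\Psi$ and $\Psi'$ satisfy (\ref{gram}), the latter by Proposition \ref{recip}. It follows that $\la\Psi,\Xi\psi\ra=\la\Psi',\psi\ra$. Now $\Xi y=\Psi f$ and $Py=\Psi'f$ with the same matrix $f=\Phi_z(\alpha^*\alpha)y$. Moving $f$ to the other side by (\ref{right}) gives (\ref{isom}).

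Suppose that $y$ has values in $W$. We may assume that $e$ lies on one shell. Put $f=\Delta'^{-1}e$, which lies in $\cs^m$ for all $-2<m<0$, and write
$$ e=\Delta'(f\id_{\rho\le r})+e_r . $$
For large $r$, the section $e_r$ lies on a bounded number of shells near $\rho=r$, and it is bounded in $\cs^{-4+\ve/2}$ uniformly in $r$. The sections $\Xi y$ and $Py$ are harmonic. So the first summand contributes to neither side of (\ref{isom}); the integration by parts converges at the origin because $f\in\cs^{-1/2}$ and $\Xi=O_1(-1,0)$, while $\Xi y=O_1(m,0)$ for every $m<0$ by the construction of $\chi_W$. Near infinity, $\Xi=\iota\iota_W^*+O(-\ve)$ and $P=\iota_W\iota_W^*+O(-1)$. So $\la\Xi y,\Xi e_r\ra$ and $\la Py,e_r\ra$ both differ from $\la y,e_r\ra$ by at most ${\rm const}\cdot r^{-\ve/2}$. Letting $r\to\infty$ proves (\ref{isom}).

For test sections $e,e'$, apply (\ref{isom}) to $y=1$ and the test section $eL^{1+4s}(e'^*)$. By (\ref{right}) this gives $\la\Xi e',\Xi e\ra=\la e',e\ra$.

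{\em The image is parallel.} The map $\Xi$ extends to an isometry of the $L^2$ spaces, with adjoint $\Xi^*$. It also extends to an isometry $\ch'\to\ch$ for the energy, with adjoint $\Xi^\dagger$. For $e\in\ch$ and a test section $e'$ of $E'$, (\ref{inter}) gives
$$ \la e',\Xi^\dagger e\ra=\ce'(\Delta'^{-1}e',\Xi^\dagger e)=\ce(\Delta^{-1}\Xi e',e)=\la\Xi e',e\ra . $$
So $\Xi^*e=\Xi^\dagger e$ lies in $\ch'$. Since $\Xi$ intertwines the $\nabla_a^*$ on test spinors, $\nabla_a'\Xi^*e=\Xi^*\nabla_ae$. The closure of $\nabla_a$ has domain $L^2\cap\ch$, so the projection $\Xi\Xi^*$ commutes with it. This projection is right linear by (\ref{right}), and it fixes $\chi_W=\Xi P\iota_W$. Hence $\Xi$ and $2\,\Xi\Xi^*-1$ preserve the framings.
\end{proof}

We can now collect our results.

\begin{theorem}\label{main}
Let $Q$ be a finite connected wild graph, and let $\bv,\bw\in\zed_{\ge0}^I$. The ADHM construction is a bijection from the regular solutions of (\ref{adhm1}) and (\ref{adhm2}), modulo $U(V)$, onto the gauge equivalence classes of irreducible quantum instantons of charge $\bv$ with framing of dimension $\bw$. Thus the moduli space of these instantons is
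\begin{itemize}
\item the quiver variety $\cm_0^{\rm reg}(\bv,\bw)$, in case {\rm (I)};
\item the open subset $\cm^\circ(\bv,\bw)$ of the smooth quiver variety $\cm(\bv,\bw)$, in case {\rm (II)}.
\end{itemize}
\end{theorem}

\begin{proof}
By Propositions \ref{construct} and \ref{recip}, a regular datum gives an irreducible instanton of charge $\bv$, which determines the datum up to $U(V)$. An element $g\in U(V)$ gives the constant gauge equivalence $F(g)\oplus1$. So the map is well defined and injective. If $E$ is irreducible, then $2\,\Xi\Xi^*-1=1$ in Proposition \ref{complete}, and $\Xi$ is a gauge equivalence. So the map is surjective. The description in case (II) is Proposition \ref{kn}.
\end{proof}

Every finite graph is a full subgraph of a connected wild graph, which can be chosen bipartite if the given graph is. Extending $\bv$ and $\bw$ by zero does not change the quiver varieties. So Theorem \ref{main} covers all finite graphs.

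\subsection{Remarks and further perspectives}

\paragraph{The origin}
Our instantons were only assumed bounded at the origin, and the theorem implies that the singularity there is removable. Indeed, $B^*B+j^*j$ is invertible for a regular datum, so $P$ differs from a constant projection by an element of $\cs^1$. This projection has dimension vector $\bw-\mathbf C\bv$, where $\mathbf C$ is the Cartan matrix of $Q$. Thus the weight which Nakajima attaches to $\cm(\bv,\bw)$ is the fiber of the instanton at the origin, and the highest weight $\bw$ is its fiber at infinity.

\paragraph{Infinite charge}
Finiteness of the charge does not follow from the other conditions. In case (II), take $p=\id_{\rho\ge1}$, $D_2=X$, $D_3=Y$, $S=f\sigma_1$ and $S'=\sigma_4(f)\sigma_4$, where $f=p\,(1-q^2\rho^{-2})^{1/2}$. Here $YS'=q^2S'Y$, and $qf(q\rho)^2-q^{-1}f(\rho)^2=q-q^{-1}$ for $\rho\ge1$. These identities give (\ref{asd}). For $b\in\cb_n$ of weight $-n$, the spinor with $\psi_1=0$ and $\psi_2=g(\rho)b$ is a zero mode when $g(\rho)=q^{-n-2}f(\rho)g(\rho/q)$. Such a $g$ decays like $\rho^{-n-2}$, so there are infinitely many independent $L^2$ zero modes.

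\paragraph{Open problems}
Theorem \ref{main} is a bijection of sets. We expect that in case (I) it is also an isometry between a suitable $L^2$ metric and the hyperk\"ahler quotient metric, as in \cite{KN}. We have not treated nonzero values of the moment map, which should correspond to resolutions of the quantum orbifold. Finally, the strata of $\cm(\bv,\bw)$ outside $\cm^\circ(\bv,\bw)$ are related to varieties of smaller charge by the Hecke correspondences of \cite{N2}. A description of these correspondences as modifications of quantum instantons at the origin would give a gauge theoretic meaning to the action of an arbitrary symmetric Kac-Moody algebra.

\end{document}
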